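# A short proof of the Lee–Samei Arens regularity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Samei gave a condition under which a Beurling–Fourier algebra and all its even duals are Arens regular. They used it to find unital, infinite-dimensional, Arens regular closed subalgebras of the Fourier algebras of powers of SU(2). We give short proofs of both results at full strength. The criterion follows from one operator-norm estimate and Goldstine's theorem. The subalgebra theorem follows, independently of the criterion, from a commutator estimate and a trace identity. A separate section extends the subalgebra theorem to all compact connected simple Lie groups.

## 1. The theorems

Let $G$ be a compact group. For $\pi\in\widehat G$, let $d_\pi$ be its dimension and let $V_\pi=\{\operatorname{tr}(B\pi(\cdot)):B\in M_{d_\pi}\}$. The Fourier algebra $A(G)$ is the $\ell^1$-sum of the spaces $V_\pi$, normed by the trace norm:
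$$\|\operatorname{tr}(B\pi(\cdot))\|_{A(G)}=\|B\|_1 .$$
It is a Banach algebra under pointwise multiplication [HR, §34].

A *central weight* is a function $\omega:\widehat G\to(0,\infty)$, bounded away from zero, such that $\omega(\tau)\le\omega(\pi)\omega(\sigma)$ whenever $\tau\subset\pi\otimes\sigma$. An example is $d^a:\pi\mapsto d_\pi^a$ for $a\ge0$. The *Beurling–Fourier algebra* [LS, LST] is
$$A(G,\omega)=\Big\{f=\sum_\pi f_\pi:\ f_\pi\in V_\pi,\ \ \|f\|_\omega=\sum_\pi\omega(\pi)\|f_\pi\|_{A(G)}<\infty\Big\}.$$
Put
$$\theta(\pi,\sigma)=\max_{\tau\subset\pi\otimes\sigma}\frac{\omega(\tau)}{\omega(\pi)\omega(\sigma)}.$$
This is the number $\|\Theta(\pi,\sigma)\|$ of [LS]. It is symmetric, so the two iterated-limit hypotheses made there are the same. Limits at infinity are taken along complements of finite sets.

**Theorem A** ([LS, Theorem 3.16]). *If $\lim_{\pi\to\infty}\limsup_{\sigma\to\infty}\theta(\pi,\sigma)=0$, then $A(G,\omega)$ and all its even duals are Arens regular.*

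Set $A_{\gamma^0}(G)=A(G)$. Let $A_{\gamma^{n+1}}(G)$ be the image of $A_{\gamma^n}(G\times G)$, with the quotient norm, under the map
$$Qw(s)=\int_G w(sr,r^{-1})\,dr .$$

**Theorem B** ([LS, Theorem 4.4]). *For every $n\ge1$, the algebra $A_{\gamma^n}(SU(2))$ is isometrically isomorphic to a unital, infinite-dimensional, Arens regular closed subalgebra of $A(SU(2)^{2^n})$.*

Theorem B is the concluding result of [LS], which the authors single out as the most surprising. Theorem A is the general theorem behind it. The amenability results of [LS] are independent of these two and are not treated here.

### Previous work

For weighted group algebras, Arens regularity was characterized by Craw and Young [CY]; see also Dales and Lau [DL, Chapter 8].

The simplest proof of Theorem A that I know is that of [LS]. It writes the bidual as $A\oplus N$ and shows that $N^2=0$. To do so, it pairs two nets against a weighted comultiplication, expands the result as a double sum of traces, and estimates iterated limits over three regions of $\widehat G\times\widehat G$. The passage to higher duals is asserted in one sentence. Theorem B is then deduced using a norm formula quoted from Forrest, Samei and Spronk [FSS], who studied these iterates of Johnson's algebra $A_\gamma$ [J].

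Later work treats $p$-Fourier algebras [LSS] and hypergroups [AS]. Using operator space methods, [GLSS] shows that $A(SU(2),d^a)$ is isomorphic to an operator algebra when $a>3/2$. This gives another proof of the regularity in Theorem B for $n\ge2$, but not for $n=1$.

### What is new

1. **The proof of Theorem A (§3).** We keep the known splitting $A\oplus N$. The calculation is replaced by one observation: the projection onto $A$ becomes weak\* continuous on bounded sets after multiplication by an element of $N$. This handles the second dual and all higher duals in the same few lines.

2. **The proof of Theorem B (§4).** It needs neither Theorem A nor the splitting. The norm formula is proved here from a standard trace identity.

3. **An extension (§5).** Theorem B holds for every compact connected simple Lie group. Regularity for dimension weights was known for $SU(n)$ [LSS]. I have not found the general case in the literature.

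## 2. Standard facts

Let $B$ be a Banach algebra. The first Arens product on $B^{**}$ extends the product of $B$ and has the following continuity properties (see [DL]):

$$x\mapsto xy\ \ (y\in B^{**})\quad\text{and}\quad x\mapsto ux\ \ (u\in B)\quad\text{are weak* continuous on }B^{**}. \tag{1}$$

A commutative $B$ is Arens regular if and only if this product is commutative. Goldstine's theorem says that the unit ball of $B$ is weak\* dense in that of $B^{**}$.

Fix $A=A(G,\omega)$. Put $A_0=A$ and $A_{n+1}=A_n^{**}$, with the first Arens product, so that $A_0\subset A_1\subset\cdots$. To show that $A$ and all its even duals are Arens regular, it suffices to show that **every $A_n$ is commutative**.

A bounded operator on $A$ extends to each $A_n$ by taking second adjoints repeatedly. This preserves norms, sums and compositions, and we use the same letter for the extension. We need two cases.

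* By (1), left and right multiplication by $a\in A$ extend to left and right multiplication by $a$. They agree on $A$, so **$A$ is central in $A_n$**.
* Let $P_\pi:A\to V_\pi$ be the coordinate projection, and let $P_E=\sum_{\pi\in E}P_\pi$ for finite $E\subset\widehat G$. The extension of $P_E$ is a contraction with the same finite-dimensional range. For $n\ge1$ it is therefore weak\*-to-norm continuous on $A_n$.

Finally, if $a\in V_\pi$ and $b\in V_\sigma$, then $ab$ lies in the sum of the $V_\tau$ with $\tau\subset\pi\otimes\sigma$. Since the norm of $A(G)$ is submultiplicative,
$$\|ab\|_\omega\le\theta(\pi,\sigma)\,\|a\|_\omega\|b\|_\omega . \tag{2}$$

## 3. Proof of Theorem A

Put $\varepsilon(\pi)=\limsup_\sigma\theta(\pi,\sigma)$, so that $\varepsilon(\pi)\to0$. For $x\in A_n$ and finite $E$ we have $\sum_{\pi\in E}\|P_\pi x\|=\|P_Ex\|\le\|x\|$. Hence
$$Px=\sum_\pi P_\pi x$$
defines a projection of $A_n$ onto $A$. Its kernel is
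$$N_n=\{x\in A_n:\ P_\pi x=0\text{ for all }\pi\},$$
and $N_n\subset N_{n+1}$. Since $A_n=A\oplus N_n$ and $A$ is central, it suffices to prove that $N_nN_n=0$.

**Lemma.** *Let $n\ge1$ and $y\in N_n$. Then $x\mapsto(Px)y$ is weak\*-to-norm continuous on bounded subsets of $A_n$.*

*Proof.* Let $a\in V_\pi$ and let $F\subset\widehat G$ be finite. By (2), the operator $b\mapsto a(b-P_Fb)$ on $A$ has norm at most $\|a\|\sup_{\sigma\notin F}\theta(\pi,\sigma)$. Its extension sends $y$ to $ay$. Taking the infimum over $F$ gives $\|ay\|\le\varepsilon(\pi)\|a\|\|y\|$. Applying this to each $a=P_\pi x$ with $\pi\notin E$, we obtain
$$\|(Px)y-(P_Ex)y\|\le\|x\|\,\|y\|\sup_{\pi\notin E}\varepsilon(\pi).$$
So on bounded sets our map is a uniform limit of the continuous maps $x\mapsto(P_Ex)y$. ∎

We have $N_0=0$. Suppose that $N_nN_n=0$. Then for $u\in N_n$,
$$ux=(Px)u\qquad(x\in A_n).$$
By (1) and the lemma, both sides are weak\* continuous in $x$ on bounded subsets of $A_{n+1}$. By Goldstine's theorem the identity holds on $A_{n+1}$, so $N_nN_{n+1}=0$.

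Consequently, for $y\in N_{n+1}$,
$$xy=(Px)y\qquad(x\in A_n).$$
This identity extends to $x\in A_{n+1}$ for the same reason. Hence $N_{n+1}N_{n+1}=0$, which completes the induction and proves Theorem A. ∎

The proof applies unchanged to any commutative Banach algebra that is an $\ell^1$-sum of finite-dimensional subspaces satisfying (2), with $\theta$ as in the hypothesis of Theorem A.

## 4. Proof of Theorem B

### Step 1. For $a>0$, the algebra $A(SU(2),d^a)$ and all its even duals are Arens regular

The group $SU(2)$ has one irreducible representation of each dimension. By the Clebsch–Gordan rule, $\tau\subset\pi\otimes\sigma$ implies $d_\tau\le d_\pi+d_\sigma$. Thus $\theta(\pi,\sigma)\le(1/d_\pi+1/d_\sigma)^a$, and so
$$\inf_{E\text{ finite}}\delta_E=0,\qquad\text{where }\ \delta_E=\sup_{\pi,\sigma\notin E}\theta(\pi,\sigma). \tag{3}$$

Theorem A now applies, but (3) allows a direct argument. Put $R=1-P_E$. By (2),
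$$\|(Rx)(Ry)\|\le\delta_E\|x\|\|y\|\qquad(x,y\in A).$$
By (1) and Goldstine's theorem, this bound passes from $A_n$ to $A_{n+1}$, first in $y$ and then in $x$. Since $P_Ex$ and $P_Ey$ are central, all $x,y\in A_n$ satisfy
$$\|xy-yx\|=\|(Rx)(Ry)-(Ry)(Rx)\|\le2\delta_E\|x\|\|y\| .$$
By (3), $A_n$ is commutative.

### Step 2. For any compact $G$ and $m\ge1$, the algebra $A(G,d^{m-1})$ embeds isometrically in $A(G^m)$

Define $J_mf(s_1,\dots,s_m)=f(s_1\cdots s_m)$. This map is unital and multiplicative.

Fix $\pi\in\widehat G$. Let $C$ be the unitary on $(\mathbb C^{d_\pi})^{\otimes m}$ that sends $\xi_1\otimes\cdots\otimes\xi_m$ to $\xi_2\otimes\cdots\otimes\xi_m\otimes\xi_1$. Expanding in a basis gives the familiar identity
$$\operatorname{tr}(T_1\cdots T_m)=\operatorname{tr}\big(C(T_1\otimes\cdots\otimes T_m)\big).$$
So for $f=\operatorname{tr}(B\pi(\cdot))$,
$$J_mf(s_1,\dots,s_m)=\operatorname{tr}\Big(C(B\otimes1\otimes\cdots\otimes1)\big(\pi(s_1)\otimes\cdots\otimes\pi(s_m)\big)\Big).$$
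This is a coefficient of the irreducible representation $\pi\times\cdots\times\pi$ of $G^m$, and
$$\|J_mf\|_{A(G^m)}=\|B\otimes1\otimes\cdots\otimes1\|_1=d_\pi^{m-1}\|f\|_{A(G)}. \tag{4}$$
Different $\pi$ give inequivalent representations of $G^m$. Summing (4) over $\pi$ shows that $J_m$ is an isometry.

### Step 3. For any compact $G$, we have $A_{\gamma^n}(G)=A(G,d^{2^n-1})$ isometrically

By induction on $n$, it suffices to show that $Q$ is a quotient map from $A(G\times G,d^k)$ onto $A(G,d^{2k+1})$.

The representation $\pi\times\pi$ has dimension $d_\pi^2$. So by (4), $J_2$ is an isometry from $A(G,d^{2k+1})$ into $A(G\times G,d^k)$. Clearly $QJ_2=\mathrm{id}$. Moreover,
$$J_2Qw(s,t)=\int_G w(sr,r^{-1}t)\,dr$$
is an average of two-sided translates of $w$, each of which has the same norm as $w$. Thus
$$\|Qw\|_{d^{2k+1}}=\|J_2Qw\|_{d^k}\le\|w\|_{d^k}$$
for trigonometric polynomials $w$, and by density for all $w$. A contraction with an isometric right inverse is a quotient map, as required.

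### Conclusion

Take $G=SU(2)$ and $m=2^n$. By Steps 2 and 3, $J_m$ maps $A_{\gamma^n}(G)=A(G,d^{m-1})$ isometrically onto a closed unital subalgebra of $A(G^m)$. This subalgebra is infinite-dimensional because it contains every $J_mV_\pi$. It is Arens regular by Step 1. ∎

**Remark on the exponent.** The arXiv text of [LS] gives the weight of $A_{\gamma^n}$ as $d^{2^n}$. The defining recursion gives $d^{2^n-1}$, as is also recorded in [LSS]. Steps 1 and 2 apply to every $m\ge2$, so they cover the weight $d^{2^n}$ as well, with $2^n+1$ factors.

## 5. An extension to all simple Lie groups

This section is not needed for Theorems A and B.

The introduction of [LS] announces that $A(G,d^a)$ is Arens regular for compact connected semisimple Lie groups, while the body proves this only for $SU(2)$. Semisimplicity is not enough. List the irreducible representations of $SU(2)$ as $\pi_1,\pi_2,\dots$, and choose unit vectors $u_i\in V_{\pi_i\times1}$ and $v_j\in V_{1\times\pi_j}$ in $A(SU(2)^2,d^a)$. The products $u_iv_j$ are unit vectors in distinct summands. Hence some bounded functional takes the value $1$ on $u_iv_j$ for $i<j$ and the value $0$ for $i\ge j$. Its two iterated limits differ, so the algebra is not Arens regular.

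For simple groups the statement is true.

**Theorem C.** *Let $G$ be a compact connected Lie group with simple Lie algebra $\mathfrak g$. Then*
$$\inf_{E\text{ finite}}\ \sup_{\pi,\sigma\notin E}\ \max_{\tau\subset\pi\otimes\sigma}\frac{d_\tau}{d_\pi d_\sigma}=0. \tag{5}$$
*Consequently $A(G,d^a)$ and all its even duals are Arens regular for every $a>0$, and Theorem B holds with $G$ in place of $SU(2)$.*

For $SU(n)$, Collins, Lee and Śniady [CLS] proved a stronger, quantitative form of (5) by combinatorial methods. We use the well-known semiclassical limit of large representations; compare [CS].

*Proof.* Statement (5) gives (3) for $\omega=d^a$, and §4 then gives the consequences. It remains to prove (5).

Choose an orthonormal basis $X_1,\dots,X_k$ of $\mathfrak g$ for an Ad-invariant inner product. For $\pi\in\widehat G$, the Casimir operator $-\sum_j\pi(X_j)^2$ is a scalar $c_\pi^2$, with $c_\pi\ge0$. This scalar is the eigenvalue of the Laplacian of $G$ on $V_\pi$, so $c_\pi\to\infty$ as $\pi\to\infty$.

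Suppose that (5) fails. Then there are $\delta>0$ and $\tau_n\subset\pi_n\otimes\sigma_n$ with $c_{\pi_n},c_{\sigma_n}\ge n$ and $d_{\tau_n}\ge\delta\,d_{\pi_n}d_{\sigma_n}$. Define Hermitian matrices
$$S_{n,j}=\frac{i\,\pi_n(X_j)}{c_{\pi_n}},\qquad T_{n,j}=\frac{i\,\sigma_n(X_j)}{c_{\sigma_n}},\qquad Z_n=\sum_jS_{n,j}\otimes T_{n,j}.$$
Write $\overline{\operatorname{tr}}$ for the normalized trace, and take all limits along a fixed free ultrafilter on $\mathbb N$.

*The limiting distribution of $Z_n$.* We have $\sum_jS_{n,j}^2=1$ and $\|[S_{n,j},S_{n,l}]\|=O(1/n)$. The sequences $(S_{n,j})_n$ therefore define commuting self-adjoint elements of the C\*-ultraproduct of the matrix algebras, on which $\lim\overline{\operatorname{tr}}$ is a state. By the spectral theorem, there is a probability measure $\mu$ on the unit sphere of $\mathfrak g$ such that
$$\lim\overline{\operatorname{tr}}(S_{n,j_1}\cdots S_{n,j_q})=\int\xi_{j_1}\cdots\xi_{j_q}\,d\mu(\xi).$$
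Conjugation by $\pi_n(g)$ preserves the trace, so $\mu$ is Ad-invariant. In the same way the $T_{n,j}$ give a measure $\nu$.

Note that $\|Z_n\|\le k$. Expanding the powers of $Z_n$ gives
$$\lim\overline{\operatorname{tr}}\,h(Z_n)=\iint h(\langle\xi,\eta\rangle)\,d\mu(\xi)\,d\nu(\eta) \tag{6}$$
for polynomials $h$, and hence for all $h\in C[-k,k]$.

*This distribution has an atom.* The Casimir operator of $\pi_n\otimes\sigma_n$ is
$$c_{\pi_n}^2+c_{\sigma_n}^2+2c_{\pi_n}c_{\sigma_n}Z_n .$$
So $Z_n$ acts as a scalar $t_n$ on a copy of $\tau_n$. It follows that $\overline{\operatorname{tr}}\,h(Z_n)\ge\delta h(t_n)$ whenever $h\ge0$. Put $t=\lim t_n$. Letting $h$ decrease to the indicator of $\{t\}$ in (6), we get
$$(\mu\times\nu)\{(\xi,\eta):\langle\xi,\eta\rangle=t\}\ge\delta .$$

*An atom is impossible.* By the invariance of $\mu$ and Fubini's theorem, there are unit vectors $\xi,\eta$ such that $\langle\operatorname{Ad}(g)\xi,\eta\rangle=t$ on a set of positive Haar measure. This function of $g$ is real analytic and $G$ is connected, so it is constant. Thus $\eta$ is orthogonal to
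$$\operatorname{span}\{\operatorname{Ad}(g)\xi-\operatorname{Ad}(g')\xi:\ g,g'\in G\}.$$
This span is Ad-invariant, so it is an ideal of $\mathfrak g$. It is nonzero because $\mathfrak g$ has trivial centre. By simplicity it equals $\mathfrak g$, which contradicts $\|\eta\|=1$. ∎

## References

Theorem numbers for [LS] refer to the arXiv text.

[AS] M. Alaghmandan and E. Samei, *Weighted discrete hypergroups*, arXiv:1407.4462.

[CLS] B. Collins, H. H. Lee and P. Śniady, *Dimensions of components of tensor products of the linear groups representations with applications to Beurling–Fourier algebras*, arXiv:1210.6907.

[CS] B. Collins and P. Śniady, *Representations of Lie groups and random matrices*, arXiv:math/0610285.

[CY] I. G. Craw and N. J. Young, *Regularity of multiplication in weighted group and semigroup algebras*, Quart. J. Math. Oxford 25 (1974), 351–358.

[DL] H. G. Dales and A. T.-M. Lau, *The second duals of Beurling algebras*, Mem. Amer. Math. Soc. 177 (2005), no. 836.

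[FSS] B. E. Forrest, E. Samei and N. Spronk, *Convolutions on compact groups and Fourier algebras of coset spaces*, arXiv:0705.4277.

[GLSS] M. Ghandehari, H. H. Lee, E. Samei and N. Spronk, *Some Beurling–Fourier algebras on compact groups are operator algebras*, arXiv:1208.4835.

[HR] E. Hewitt and K. A. Ross, *Abstract Harmonic Analysis II*, Springer, 1970.

[J] B. E. Johnson, *Non-amenability of the Fourier algebra of a compact group*, J. London Math. Soc. 50 (1994), 361–374.

[LS] H. H. Lee and E. Samei, *Beurling–Fourier algebras, operator amenability and Arens regularity*, J. Funct. Anal. 262 (2012), 167–209; arXiv:1009.0094.

[LSS] H. H. Lee, E. Samei and N. Spronk, *$p$-Fourier algebras on compact groups*, Rev. Mat. Iberoam. 34 (2018), 1469–1514; arXiv:1411.2336.

[LST] J. Ludwig, N. Spronk and L. Turowska, *Beurling–Fourier algebras on compact groups: spectral theory*, arXiv:1103.4063.
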